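\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fib}{\curlywedge}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Heis}{Heis}
\DeclareMathOperator{\lcm}{lcm}

\title{The Classification of Hyperelliptic Groups in Dimension $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

By the classical work of Bagnera--de Franchis and Enriques--Severi, a non-trivial finite group acting freely and without translations on an Abelian surface is cyclic of order $2$, $3$, $4$ or $6$. The quotients of complex tori of arbitrary dimension by such actions are the \emph{hyperelliptic manifolds} of Lange \cite{Lange}. A non-trivial finite group that admits such an action in dimension $n$ is called \emph{hyperelliptic in dimension $n$}.

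There are $17$ hyperelliptic groups in dimension $3$, by Uchida--Yoshihara \cite{UY}, Lange \cite{Lange} and Catanese--Demleitner \cite{CD}. Demleitner \cite{Dem} showed, with the help of GAP, that there are $79$ in dimension $4$. To our knowledge, no classification was available beyond that. We settle the next case.

We write $C_m$ for the cyclic group of order $m$, $D_m$ for the dihedral group of order $2m$, and $G(m,n,r)=\gen{g,h\mid g^m=h^n=1,\ h^{-1}gh=g^r}$. Put
\[
W_m=C_m\wr C_2,\qquad M_{16}=G(8,2,5),\qquad SD_{16}=G(8,2,3),\qquad \Pi=\gen{i,c,w}\subset W_4\subset \GL(2,\CC),
\]
where $c=\diag(1,-1)$ and $w$ interchanges the coordinates. Thus $\Pi$ is the central product of $D_4$ and $C_4$. Let $D_4=\gen{s,t}$ with reflections $s,t$ and rotation $r=st$.

A \emph{marking} of a group $H$ is a surjection $\alpha\colon H\to\{\pm1\}$. For marked groups, $H_1\fib H_2$ is the fibre product over $\{\pm1\}$, and
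\[
H[m]=H\fib\mu_m=\{(x,u)\in H\times\mu_m\mid u^{m/2}=\alpha(x)\}.
\]
Unless stated otherwise, $Q_8$, $\Pi$, $SD_{16}$, $W_4$, $W_6$ carry a marking with Abelian kernel, and $S_4$ carries the sign. We write $D_c$, $D_e$ for $D_4$ marked with kernel $\gen r$, resp.\ $\gen{s,r^2}$, and $M_c$, $M_e$ for $M_{16}$ marked with kernel $C_8$, resp.\ $C_4\times C_2$. If $\alpha\neq\beta$ are two markings of $\Pi$ with Abelian kernel, we set
\[
X=\{(x,u,v)\in\Pi\times\mu_4^2\mid u^2=\alpha(x),\ v^2=\beta(x)\},\qquad
Y=\gen{(c,1),(i,s),(w,t)}\subset\Pi\times D_4 .
\]
These groups have orders $64$ and $32$.

\begin{mainthm}\label{main}
A non-trivial finite group is hyperelliptic in dimension $5$ if and only if it is isomorphic to a subgroup of one of the $66$ groups in Table~\ref{table}.
\end{mainthm}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r|p{13.3cm}}
Row & Groups\\ \hline\hline
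0 & $C_{16}$,\ \ $C_8^2$,\ \ $C_8\times C_{10}$,\ \ $C_{10}^2$,\ \ $C_4\times C_{14}$,\ \ $C_6\times C_{14}$,\ \ $C_4\times C_{18}$,\ \ $C_6\times C_{18}$,\newline
$C_4^2\times C_{10}$,\ \ $C_4\times C_6\times C_{10}$,\ \ $C_3\times C_6\times C_{10}$,\ \ $C_4\times C_6\times C_8$,\ \ $C_6^2\times C_8$,\newline
$C_4^2\times C_6^2$,\ \ $C_3\times C_4\times C_6^2$,\ \ $C_3^2\times C_6^2$\\ \hline
1 & $H\times C_4$ for $H=W_4,\ SD_{16},\ W_6,\ Q_8\times C_3$\\
2 & $H\times C_6$ for $H=W_4,\ SD_{16},\ \Pi[4],\ M_c[4],\ M_e[4]$\\
3 & $H\times C_6$ for $H=W_6,\ Q_8\times C_3$\\
4 & $\Pi[8]$,\ \ $M_c[8]$,\ \ $D_c[8]\times C_3$,\ \ $D_e[8]\times C_3$\\
5 & $D_e[4]\times C_{12}$,\ \ $D_e[4]\times C_3\times C_6$,\ \ $M_e[4]\times C_4$\\
6 & $Q_8[4]\times C_4$,\ \ $X$\\
7 & $W_6[4]\times C_3$, for each of the three markings of $W_6$\\
8 & $S_3\times C_4\times C_{12}$,\ \ $S_3\times C_6\times C_{12}$,\ \ $S_3\times C_3^2\times C_6$,\ \ $G(3,4,2)\times C_3\times C_{12}$,\newline
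$G(3,4,2)\times C_3^3$,\ \ $G(3,8,2)\times C_{12}$,\ \ $G(3,8,2)\times C_3\times C_6$\\
9 & $D_4\times C_2^2$\\ \hline
10 & $\Pi\fib D_c$,\ \ $SD_{16}\fib D_c$,\ \ $Q_8\fib D_e$,\ \ $D_e\fib D_e$,\ \ $Y$\\
11 & $D_{12}\times C_2$,\ \ $G(12,4,11)$\\
12 & $D_8$,\ \ $(\ZZ[i]/4)\rtimes\mu_4$\\ \hline
13 & $C_4\wr C_3$,\ \ $C_6\wr C_3$,\ \ $G(7,3,2)\times C_2$\\
14 & $A_4\times C_4^2$,\ \ $A_4\times C_4\times C_6$,\ \ $(C_2^2\rtimes C_9)\times C_2^2$,\ \ $\Heis(3)\times C_3$\\
15 & $S_4\times C_2$,\ \ $S_4\times C_3$,\ \ $S_4[4]\times C_3$
\end{tabular}
\caption{The hyperelliptic groups in dimension $5$ are the non-trivial subgroups of these groups. In Row 14, $C_9$ acts non-trivially on $C_2^2$, and $\Heis(3)$ is the Heisenberg group of order $27$.}\label{table}
\end{table}

In particular, a hyperelliptic group in dimension $5$ has order at most $648$, with equality only for $C_6\wr C_3$, and it is Abelian if its order is divisible by $5$. The complex representation can have an irreducible constituent of degree $4$ (Row 12), which does not happen in dimension $4$.

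The proof uses neither a computer nor the classification in dimension $4$. Apart from textbook material, it relies only on a theorem of Lutowski (Theorem~\ref{lut}). Some of its tools are standard: for working one prime at a time see \cite{Plesken,HS}, for induced actions see \cite{Charlap}, and for the Albanese fibration see \cite{BDN}. Among our examples, the dihedral actions are essentially those of \cite{CD} for $D_4$ and of Aguil\'o Vidal \cite{AV} for $D_8$, and the actions of $C_2^2$ in degree $3$ are modelled on the Hantzsche--Wendt manifold.

Let $\tau(n)$ be the least $m\geq1$ such that $m$ times the canonical divisor of every hyperelliptic $n$-fold is trivial. The values $\tau(3)=60$ and $\tau(4)=1260$ were found in \cite{Dem}. The same method gives all values.

\begin{mainthm}\label{main2}
For $n\geq3$ we have $\tau(n)=\frac12\lcm\{d\mid\varphi(d)\leq 2n-2\}$. In particular, $\tau(5)=2520$.
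\end{mainthm}

Section~\ref{s:pre} collects prerequisites and Section~\ref{s:prop} develops obstructions to freeness. Sections~\ref{s:ab}--\ref{s:three} show that only the groups of Main Theorem~\ref{main} can occur, according to the shape of the complex representation. The actions are constructed in Section~\ref{s:ex}. Main Theorem~\ref{main2} is proved in Section~\ref{s:can}.

\section{Prerequisites on Actions on Tori}\label{s:pre}

We consider affine actions $g(x)=gx+t_g$ of a finite group $G$ on a real torus $T=\Lambda_\RR/\Lambda$. They need not be faithful and may involve translations. The \emph{type} of the action is the rational representation $\Lambda_\QQ$. A rational representation is \emph{free} (resp.\ \emph{$p$-free}) if it is the type of an action in which no non-trivial element (resp.\ no element of order $p$) has a fixed point. Both properties pass from a summand to the whole representation. The group $G$ is hyperelliptic in dimension $n$ if and only if it has a faithful free representation of rank $2n$ whose realification admits an invariant complex structure.

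A \emph{block} is a minimal non-zero rational representation admitting such a complex structure. It is irreducible or twice an irreducible representation, and every rational representation admitting such a structure is a sum of blocks. We choose a complex structure on each block and regard it as a complex representation, so dimensions of blocks are complex dimensions. The irreducible constituents of a block are Galois conjugate, hence have the same degree and kernel.

A \emph{linear} block, one with constituents of degree $1$, is denoted by one of its characters. In dimension $1$, $2$, $3$, $4$ its image lies in $\mu_m$ with $m\in\{4,6\}$, $\{8,10,12\}$, $\{14,18\}$, $\{16,20,24,30\}$, respectively. The trivial block is $\one$, and $q$ is the number of trivial blocks. A non-linear block of dimension $2$ or $3$ is irreducible. The character field of a block that is irreducible over $\CC$ is $\QQ$ or imaginary quadratic.

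We write $G'$ for the commutator subgroup and $\Phi(G)$ for the Frattini subgroup. The following facts are elementary.

\begin{itemize}
\item[(F1)] Let $G$ act on $T$ with type $U\oplus L$, and let $T_U\subset T$ be the subtorus of type $U$. Then $G$ acts on $T/T_U$ with type $L$. The group $\ker L$ acts there by translations, on which conjugation is given by the linear action. If $g$ has no eigenvalue $1$ on $U$, then $g$ has a fixed point on $T$ if and only if it has one on $T/T_U$. In particular, an element without fixed points has the eigenvalue $1$. The kernel $N_U$ of the action on $T/T_U$ is normal in $G$. It acts on each fibre with type $U$, and freely if $G$ acts freely on $T$.
\item[(F2)] If $L$ is trivial, of real dimension $2q$, then $G/N_U$ is Abelian and generated by $2q$ elements.
\item[(F3)] If all blocks are linear, $G'$ acts by translations that lie in the subtorus of the non-trivial blocks. If, moreover, $G$ acts on some point of prime order $p$ through a character $\theta\colon G\to\{\pm1\}$, then $\theta\chi$ has $p$-power order for some block $\chi$. On a torus of type $\QQ(\zeta)$, a root of unity $\zeta\neq1$ has $p$ fixed points if its order is a power of the prime $p$, and only one otherwise.
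\item[(F4)] If a sum of linear blocks is free, then their kernels cover $G$. No group is the union of two proper subgroups, and no $p$-group is the union of $p$ proper subgroups. If three proper subgroups cover a group, they are the preimages of the subgroups of order $2$ in a quotient $C_2^2$.
\item[(F5)] If the linear parts of $g$ and $h$ commute, then $gh(x)-hg(x)=(g-1)t_h-(h-1)t_g$.
\end{itemize}

\begin{lemma}\label{local}
Let $V$ be a rational representation of $G$.
\begin{enumerate}
\item $V$ is free if and only if it is $p$-free for all primes $p$.
\item If $V$ is $p$-free and $R$ is a normal subgroup of order prime to $p$, then $V^R$ is $p$-free.
\item If $V$ is $p$-free for $G$, then it is $p$-free for $G/\ker V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Actions on $T$ correspond to classes in $H^1(G,T)=H^2(G,\Lambda)=\bigoplus_pH^2(G,\Lambda_{(p)})$. An element has a fixed point if and only if the class vanishes on the subgroup it generates. For (1), choose a lattice with prescribed localizations at the primes dividing $|G|$. For (2), note that $\Lambda_{(p)}$ is the direct sum of its $R$-invariants and a lattice without $R$-invariants, whose cohomology vanishes by inflation--restriction. For (3), divide $T$ by the translations $\ker V$. If an element of order $p$ fixes a point of the quotient, then some lift of it fixes a point of $T$, and so does a power of order $p$ of this lift.
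\end{proof}

\begin{thm}[Lutowski {\cite[Theorem 1]{Lut}}]\label{lut}
A faithful free rational representation of a non-trivial finite group has at least two non-isomorphic irreducible constituents.
\end{thm}

\section{Properties of Free Actions}\label{s:prop}

A \emph{reflection} in $\GL(2,\CC)$ is a matrix with eigenvalues $1$ and $-1$. If $g$ and $-g$ both have the eigenvalue $1$, then $g$ is a reflection.

\begin{lemma}\label{two}
Let $H$ be the image of a group on a non-linear block of dimension $2$. Suppose that $H$ has a non-scalar Abelian normal subgroup, as is the case if $H$ is metabelian or supersolvable. Then $H$ has an Abelian subgroup of index $2$, and one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is one of $D_4$, $Q_8$, $\Pi$, $M_{16}$, $SD_{16}$, $W_4$;
\item[(b)] $H$ is $D_4\times C_3$ or $Q_8\times C_3$;
\item[(c)] $H'=C_3$, and $H$ lies in $S_3\times C_4$, $S_3\times C_6$, $G(3,4,2)\times C_3$ or $G(3,8,2)$;
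\item[(d)] $H'=C_6$, and $H$ lies in $W_6$ and has $2$-Sylow subgroup $D_4$.
\end{enumerate}
In case (a), if all elements outside a proper subgroup $H_0$ have square $1$, then $H=D_4$ and $H_0=\ker\det$.
\end{lemma}

\begin{proof}
The group $H$ interchanges the two eigenlines of the normal subgroup. Let $m$ be the common order of the two characters of the diagonal subgroup $\Delta$. They are permuted by the Galois group over the character field $F$, so $[F(\zeta_m):F]\leq2$.

If $m$ divides $4$ or $6$, rescale the basis so that some antidiagonal element has an entry $1$. Its square is scalar, so $H\subset W_4$ or $H\subset W_6$. The non-Abelian subgroups of these groups are as stated. Otherwise $m\in\{8,12\}$, the group $\Delta$ is cyclic, and the antidiagonal elements act on it by $x\mapsto x^k$ with $k\neq\pm1$. The extensions are $SD_{16}$ for $(m,k)=(8,3)$, $M_{16}$ for $(8,5)$, $S_3\times C_4$ and $G(3,8,2)$ for $(12,5)$, and the groups in (b) for $(12,7)$.

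In the last assertion, every element outside $H_0$ inverts $H_0$. As $H$ is non-Abelian, $H_0$ has index $2$ and $H$ is generalized dihedral. Its center is cyclic, so it is dihedral.
\end{proof}

The three markings of $\Pi$ with Abelian kernel are conjugate under its normalizer in $\GL(2,\CC)$. They restrict to the markings of $D_e=\gen{c,w}$, $D_c=\gen{ic,w}$ and $Q_8=\gen{ic,iw}$. Splitting the extensions gives $D_c[4]\cong Q_8[4]\cong G(4,4,3)$, $M_c[4]\cong G(8,4,5)$, $Q_8[8]\cong D_c[8]$ and $M_e[8]\cong\Pi[8]$.

\begin{lemma}\label{ker}
Let $G$ act freely on $T$ with type $U\oplus L$, where $U$ is a non-linear block of dimension $2$. If $(\ker L)'$ is faithful on $U$, then $\ker L$ is Abelian. If $L$ is a sum of linear blocks and $G'$ is faithful on $U$, then $G'$ embeds into $T/T_U$.
\end{lemma}

\begin{proof}
Non-trivial elements of finite order in $\SL(2,\CC)$ have no eigenvalue $1$, and $(\ker L)'$ acts trivially on $T/T_U$. Now apply (F1).
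\end{proof}

\begin{lemma}\label{square}
Let $G$ act on $T$ with type $V_+\oplus V_-\oplus V_0$, where $V_0$ is trivial. Let $h\in G$ have linear part $\pm1$ on $V_\pm$ and act trivially on $T/T_{V_+\oplus V_-}$. Let $\gamma\in G$ be such that the commutator of $\gamma$ and $h$ acts as the translation by a $G$-fixed point $e$ with $2e=0$. Then $h^2$ acts trivially on $T$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma^2=-1$ on $V_+$ and $\gamma=1$ on $V_-$;
\item[(b)] $\gamma=1$ on $V_+$, $\gamma^2=-1$ on $V_-$, and a central element $\iota$ is $-1$ on $V_+\oplus V_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $h^2$ is the translation by $(1+h)t_h$, where $t_h\in T_{V_+\oplus V_-}$. By (F5), we have $(\gamma-1)t_h=(h-1)t_\gamma+e$.

(a) On $V_+\oplus V_-$ we have $1+h=\gamma(\gamma-1)^2$. Since $\gamma-1$ kills $(h-1)t_\gamma$ and $e$, we get $(1+h)t_h=0$.

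(b) Choose the origin so that $t_\iota\in T_{V_0}$. Then (F5) gives $(\iota-1)t_g=0$ for all $g$, and in particular $2t_h=0$. The linear parts satisfy $h=\gamma^2$ and $(\gamma+1)(h-1)=\gamma(\gamma-1)(1-\iota)$. Hence
\[
(1+h)t_h=(\gamma+1)(\gamma-1)t_h=(\gamma+1)(h-1)t_\gamma+2e=0.\qedhere
\]
\end{proof}

We apply this lemma to an element $h$ with central square, on the torus $T/(h^2-1)T$. By (F1), its conclusion then contradicts freeness unless $h^2=1$.

\begin{lemma}\label{dih}
Let $D_4=\gen{s,t}$ act linearly on $T$ with type $U\oplus L$, where $U$ is its non-linear block and $s,t$ are $-1$ on $L$. If an affine involution with linear part $s$ has no fixed point, then $s$ acts as $-1$ on the fixed group $T^r$.
\end{lemma}

\begin{proof}
Let $\Lambda^*$ be the character group of $T$ and $F=(\Lambda^*)^s$, a lattice of rank $2$ in $U^*$. The involution $x\mapsto sx+b$ gives a non-zero element $b$ of $\ker(1+s)/(1-s)T$. This group is dual to $F/(1+s)\Lambda^*$, and $(1+s)\Lambda^*$ contains $2F$.

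Suppose that $e\in T^r$ and $(1+s)e\neq0$, and let $f$ be evaluation at $e$. Then $f\circ s=f\circ t$. Moreover $2f$ vanishes on $\Lambda^*\cap U^*$, because $r^2=-1$ there. Choose $x\in\Lambda^*$ such that $u_1=(1+s)x$ has $f(u_1)\neq0$, and put $u=(1+t)x\in U^*$ and $u_2=(1+s)u$. Then $f(u)=f(u_1)\neq0$ and $f(u_2)=2f(u)=0$.

Assume that $u_2=2y$ with $y\in F$. Since $t$ fixes $u$ and interchanges the eigenspaces of $s$ in $U^*$, we get $u=y+ty$. So $f(u)=f(y+sy)=2f(y)=0$, which is false. Therefore $u_1,u_2$ form a basis of $F/2F$, and $F=(1+s)\Lambda^*$. This is a contradiction.
\end{proof}

\subsection*{Outline of the classification}

Call a group \emph{listed} if it embeds into a group of Table~\ref{table}. In Sections~\ref{s:ab}--\ref{s:three}, $G$ acts freely on $T$ with faithful type $V$, a sum of blocks of total dimension $5$, and we prove that $G$ is listed. By Theorem~\ref{lut}, there are at least two blocks. So the non-linear blocks are: none (Section~\ref{s:ab}); one of dimension $2$ (Section~\ref{s:one}); two of dimension $2$ or one of dimension $4$ (Section~\ref{s:four}); or one of dimension $3$, possibly together with one of dimension $2$ (Section~\ref{s:three}).

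\section{Abelian Hyperelliptic Groups}\label{s:ab}

Let $G$ be Abelian, $G_p$ its $p$-Sylow subgroup, and $V_p$ the sum of the blocks of $p$-power order, including the trivial ones. By Lemma~\ref{local}, $V_p$ is free for $G_p$. In particular, $G_p$ has rank at most $2$ if $V_p=\one$. Note that $C_4^3\subset C_4\wr C_3$ is listed.

\begin{prop}
If $G$ is Abelian and $q=0$, then $G$ is listed.
\end{prop}

\begin{proof}
The $V_p$ have no block in common. By (F4), $V_p$ has at least $p+1$ blocks if $p$ divides $|G|$. So $G$ is a $2$-group or a $3$-group. Let $k$ be the number of blocks. The rank of $G$ is less than $k$, since otherwise some element of prime order has no eigenvalue $1$. If $G$ is a $3$-group, then $k\geq4$ excludes blocks of order $9$, so $G\subset C_3^4$.

Let $G$ be a $2$-group, and suppose that the group $G^2$ of squares has rank at least $k-2$. Choose $k-2$ blocks that are independent on the $2$-torsion of $G^2$. Choose $g\in G$ whose values on the other two blocks generate their images. Multiplying $g$ by a suitable element of order at most $2$ in $G^2$ produces an element without the eigenvalue $1$. Hence $G^2$ has rank at most $k-3$. So $G$ lies in $C_4^2\times C_2^2$, $C_8\times C_2^2$ or $C_2^2$, for $k=5,4,3$ respectively.
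\end{proof}

\begin{lemma}\label{abex}
The representation $L\oplus\one$ of a group $S$ is not free in the following cases:
\begin{enumerate}
\item $S$ is $C_4^3$ or $C_4^2\times C_8$, and its image on $L$ is the product of its images on the blocks of $L$, each of which has order at least $4$;
\item $S=C_4^3\times C_2$, and $L$ is a faithful sum of four blocks $\chi_1,\dots,\chi_4$ of dimension $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S$ acts freely, and let $N=N_L$. By (F2), $S/N$ is generated by two elements.

(1) The group $N$ is not contained in $\Phi(S)$, so it has an element $h$ of order $4$. The hypothesis provides an element $\gamma$ as in Lemma~\ref{square}(a), a contradiction.

(2) Here $S\subset\mu_4^4$ is the kernel of $\psi^2$, where $\psi=\prod_{j\in J}\chi_j$ and $J\neq\emptyset$. The image of $N$ in $S/\Phi(S)$ has rank at least $2$, so there is $h\in N\setminus\Phi(S)$ with $\psi(h)=1$. As $\mu_2^4\cap\ker\psi=\Phi(S)$, the order of $h$ is $4$. Let $I_\pm$ be the set of $j$ with $\chi_j(h)=\pm1$. If $J\subset I_+\cup I_-$, then $|J\cap I_-|$ is even. So, whether or not this inclusion holds, $S$ contains an element $\gamma$ that is $1$ on $I_+$ and $i$ on $I_-$. Lemma~\ref{square}(b) gives a contradiction.
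\end{proof}

\begin{prop}
If $G$ is Abelian and $q\geq1$, then $G$ is listed.
\end{prop}

\begin{proof}
Write $V=L\oplus\one$. Then $G$ lies in a product of groups $\mu_m$, one for each block of $L$, with $m$ as in Section~\ref{s:pre}. This product is itself listed, except for the tuples
\[
(10,6,6),\quad(4,6,6,6),\quad(6,6,6,6),\quad(8,4,4),\quad(12,4,4),\quad(4,4,4,6),\quad(4,4,4,4).
\]
For $(10,6,6)$, the full product has $V_2=\one$ and $2$-rank $3$, so it does not occur. Its maximal subgroups are listed.

For the next two tuples, let $b$ be the rank of $G_3$. If $b\leq2$, then $G\subset C_4^2\times C_6^2$. If $b=3$, then $V_3\neq\one$, so a block of $L$ has odd order and $G\subset C_3\times C_4\times C_6^2$. If $b=4$, then $V_2=\one$ and $G\subset C_3^2\times C_6^2$.

For $(8,4,4)$, Lemma~\ref{abex}(1) excludes the full product, and the maximal subgroups are listed.

For the last three tuples, $G\subset C_4^2\times C_6^2$ unless $G$ contains $C_4^3$. Lemma~\ref{abex}(2) excludes a subgroup $C_4^3\times C_2$. Lemma~\ref{abex}(1), applied to $V_2$, excludes $G=C_4^3\times C_3$. Only $G=C_4^3$ remains.
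\end{proof}

\section{One Non-Linear Block of Dimension $2$}\label{s:one}

Let $V=U\oplus L$, where $U$ is non-linear of dimension $2$ and $L$ is a sum of linear blocks. Let $H$ be the image of $G$ on $U$, let $K=\ker L$, and let $Z_0=\ker U$, a central subgroup. By Lemma~\ref{ker}, $K$ is Abelian and $G'$ embeds into $T/T_U$. So Lemma~\ref{two} applies to $H$, and $G=P\rtimes S$ with $P$ Abelian of odd order and $S$ a $2$-group. Let $\bar S$ be the image of $S$ in $H$. If $|G'|$ is even, $z$ denotes its involution, which is $-1$ on $U$.

The group $H\times C_4$ is always listed (Rows 1 and 8). Hence:
\begin{equation}\tag{$*$}\label{star}
\text{$G$ is listed if $Z_0$ is cyclic and all blocks of $L$ have order dividing $4$.}
\end{equation}

\subsection{The case $q=0$}

Suppose that $P\neq1$. If $P$ is trivial on $U$, it is central. Then, for a prime $p$ dividing $|P|$, Lemma~\ref{local}(2) gives a $p$-free sum of at most three non-trivial linear blocks of $p$-power order, contradicting (F4). If $P$ is non-trivial on $U$, then $V^P\subset L$ is free for $S$, so $G/K=C_2^2$ by (F4). As $G\neq KZ_0$, we have $|Z_0|\leq2$, and \eqref{star} applies.

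So let $G$ be a $2$-group. We may assume that $L=\chi_1\oplus\psi$ with $\psi$ of order $8$ and $Z_0\neq1$, or that $L=\chi_1\oplus\chi_2\oplus\chi_3$ with $Z_0$ non-cyclic. The elements of $zZ_0$ have the eigenvalue $1$ on $L$, so the kernels of the blocks of $L$ cover $Z_0$. Also, $H$ has no quotient $C_8$. After renumbering, (F4) leaves two possibilities.

\begin{itemize}
\item \emph{$\chi_1$ is trivial on $Z_0$.} Then each coset of $Z_0$ contains an element without the eigenvalue $1$ on the other linear blocks. So every $g$ with $\chi_1(g)\neq1$ has the eigenvalue $1$ on $U$, and so does $gz$. Such $g$ are reflections, whence $H=D_4$ and $\chi_1=\det$.
\item \emph{$Z_0=C_2^2$, and the $\chi_j$ restrict to its three non-trivial characters.} If $g$ has no eigenvalue $1$ on $U$, the three kernels cover the affine plane $gZ_0$. Three pairwise non-parallel lines do so only if they are concurrent, so $g\in KZ_0$. All elements outside this Abelian subgroup are reflections, and again $H=D_4$.
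\end{itemize}

Thus $G\subset D_4\times\mu_8$, or $G\subset D_4\times\mu_4^2$ and $G$ contains the Frattini subgroup $\gen z\times\mu_2^2$. If $G$ lies in $D_4[8]$ or $D_4[4]\times C_4$ for some marking, it is listed (Rows 4--6). Otherwise $G=D_4\times Z_0$, and the case $Z_0=C_2^2$ is Row 9.

Suppose that $Z_0$ has an element $\ell$ of order $4$, so that we are in the first possibility. We may choose $\ell$ without the eigenvalue $-1$, and $Z_0$ contains an element $\iota$ that is $-1$ on the linear blocks other than $\chi_1$. On $T/(\ell-1)T$, the element $\ell$ is a $G$-fixed translation of order $4$, and the involution $s\iota$ acts freely by (F1). This contradicts Lemma~\ref{dih} for $\gen{s\iota,t\iota}$.

\subsection{The case $q\geq1$}

Write $L=L_0\oplus\one$.

\begin{lemma}\label{fibre}
Suppose that $S$ is non-Abelian and that $U\oplus\chi\oplus\one$ is free for $S$, with $\chi$ a linear block. Then $\chi|_S$ has order $m\in\{2,4,8\}$, and the image of $S$ on $U\oplus\chi$ lies in $\bar S[m]$ for a marking with Abelian kernel. If $m\geq4$, then $|S'|=2$.
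\end{lemma}

\begin{proof}
By Lemma~\ref{ker} and (F3), $S\cap\ker\chi$ is Abelian and $S'$ embeds into a torus of type $\chi$. The group $S$ acts on $S'$ by $\pm1$, so (F3) gives the last claim. As $S/(S\cap\ker\chi)$ is cyclic, $S\cap\ker\chi$ is not central. Its centralizer is the stabilizer of its eigenlines on $U$. This is an Abelian subgroup of index $2$ containing the center, and it equals the kernel of $\chi^{m/2}$.
\end{proof}

\medskip\noindent\textbf{Case 1: $L_0$ is a single block.}
Apply (F3) to the subgroups of prime order of $G'$. It shows that $G'$ is a $2$-group and that the block has order $8$. By Lemma~\ref{fibre}, $G\subset H[8]$ with $|H'|=2$. So $G$ is listed by Row 4.

From now on, let $L_0=\chi_1\oplus\chi_2$.

\medskip\noindent\textbf{Case 2: $3$ divides $|G'|$.}
Let $\varepsilon$ be the character by which $G$ acts on $C_3\subset G'$. By (F3), we may assume that $\chi_1=\varepsilon\eta$ with $\eta^3=1$. So $G\subset H\times\mu_3\times\mu_d$ with $d\in\{4,6\}$.

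Let $G'=C_3$. Then $G$ is listed by Row 8, unless it lies in $S_3\times C_6\times C_3\times C_6$ or $G(3,4,2)\times C_3^2\times C_6$. In these cases write $G=(C_3\rtimes S)\times P^+$. If $P^+$ has rank at most $2$, Row 8 applies again. Let $P^+=C_3^3$. Then $V^P=\one$, so $S$ has rank at most $2$. In the first case, this gives $G\subset S_3\times C_3^2\times C_6$. In the second case, $V^S$ is free for $P^+$, so $V^S\neq\one$. Since $U^S=0$, the character $\chi_2$ is trivial on $S$, and $G=G(3,4,2)\times C_3^3$.

Let $G'=C_6$. If $\eta=1$, then $G\subset W_6\times\mu_d$ is listed. If $\eta\neq1$, then $V^P\subset\chi_2\oplus\one$ is free for the non-Abelian group $S$, so $\chi_2$ has $2$-power order. By Lemma~\ref{fibre}, $G$ lies in $W_6\times C_3$ or in a group of Row 7.

\medskip
In the remaining cases $G'$ is a $2$-group and $G=S\times P$. By (F3), we may assume that $\chi_1$ has order $2$ or $4$.

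\medskip\noindent\textbf{Case 3: $3$ divides the order of $\chi_2$.}
Lemma~\ref{fibre} applies to $\chi_1$. So $S\subset S_0\times C_2$, where $S_0=\bar S$, or $S_0=\bar S[4]$ and $|S'|=2$. If $P$ is trivial on $U$, then $G\subset S_0\times C_6$ is listed by Row 2.

Otherwise $\bar S$ is $D_4$ or $Q_8$, the representation $\chi_1\oplus\one$ is free for $S$, and $G\subset S\times C_3^2$. Rows 3, 5 and 7 cover all possibilities except $S=G(4,4,3)\times C_2$ with $\chi_1$ of order $4$. In that case $N=N_{\chi_1}$ acts freely on an elliptic curve, hence by translations. These commute with a central element on which $\chi_1=-1$, so $N$ has exponent $2$. All involutions of $S$ are central, so $N$ is fixed by $i$ and $N=S'$. But $S/S'$ has rank $3$, contradicting (F2).

\medskip\noindent\textbf{Case 4: $\chi_1$ and $\chi_2$ have order dividing $4$.}
Here $P$ is trivial, or $P=C_3$ and $H$ is as in Lemma~\ref{two}(b). By \eqref{star}, we may assume that $Z_0\subset\mu_4^2$ contains $\mu_2^2$. Then a central element is $-1$ on $L_0$, so $S'=\gen z$ and $S/Z(S)=C_2^2$. The Abelian group $(K\cap S)Z(S)$ lies in an Abelian subgroup of index $2$. The latter is cut out by a quadratic character of $\mu_4^2$. After an automorphism of $\mu_4^2$, we obtain
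\[
S\subset\bar S[4]\times C_4,
\]
where $\bar S$ is marked with Abelian kernel.

\begin{lemma}\label{key}
Suppose that $S=\bar S[4]\times C_4$ acts freely with type $U\oplus L$ or $L$. Let $N$ be the kernel of the action on the quotient torus of type $\one$, and let $h\in N$ have order $4$. Then the type is $U\oplus L$, and $h$ is a reflection on $U$ that commutes with $K\cap S$.
\end{lemma}

\begin{proof}
The element $h^2$ is central, and $S$ maps onto $\mu_4^2$. If the type is $L$, or if $h^2=-1$ on $U$, then only linear blocks survive in $T/(h^2-1)T$, and Lemma~\ref{square}(a) gives a contradiction. So $h^2=1$ on $U$, and we may assume that $\chi_2(h)=\pm i$. We have $z\in N$, so $zh^2$ has the eigenvalue $1$ on $U\oplus L_0$. Hence $\chi_1(h)=\pm1$.

If $h$ is scalar on $U$, then $h$ or $zh$ is scalar on $U\oplus\chi_1$. This contradicts Lemma~\ref{square} with $\gamma=1$. So $h$ is a reflection on $U$.

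On $T/T_{U\oplus\chi_2}$, the element $zh^2$ acts freely by (F1), while $h^2$ acts trivially by Lemma~\ref{square}(a). So $z$ acts non-trivially there. The group $S\cap\ker\chi_1$ acts by translations, so its commutator subgroup does not contain $z$, and it is Abelian. It contains $K\cap S$ and an element of $hZ_0$.
\end{proof}

By (F2), the lemma excludes three possibilities for $S$.
\begin{itemize}
\item \emph{$S=M_c[4]\times C_4$.} No reflection commutes with $K=C_8$, so $N$ has exponent $2$ and lies in $\Phi(S)$. But $S$ needs three generators.
\item \emph{$S\cong G(4,4,3)\times C_4$ and $P=C_3$.} Here $V^P=L$ is free for $S$, and the same argument applies.
\item \emph{$S=\Pi[4]\times C_4$.} The image of $N$ in $S/\Phi(S)=C_2^4$ has rank at least $2$. Every element of $N\setminus\Phi(S)$ is $\pm c$ on $U$: for elements of order $4$ this is the lemma, and for involutions it is clear. But this cannot hold for two elements and their product.
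\end{itemize}

It remains to see that all other possibilities are listed. The groups $M_e[4]\times C_4$ and $D_e[4]\times C_{12}$ are in Row 5. The non-Abelian maximal subgroups of $M_c[4]\times C_4$ are isomorphic to $M_c[4]\times C_2$.

The non-Abelian maximal subgroups of $G(4,4,3)\times C_4$ are $G(4,4,3)\times C_2\subset\Pi[4]\times C_2$ and the group of order $32$ generated by two elements of order $4$ with central commutator of order $2$. The latter embeds into $D_e[4]\times C_4$. The products of both with $C_3$ are listed by Rows 2 and 5.

Finally, let $\alpha$ be the marking of $\Pi$. A non-Abelian maximal subgroup of $\Pi[4]\times C_4$ is either $H_1[4]\times C_4$ with $H_1\in\{D_c,D_e,Q_8\}$, or
\[
\Pi_\beta=\{(x,u,v)\in\Pi\times\mu_4^2\mid u^2=\alpha(x),\ v^2=\beta(x)\}
\]
for a character $\beta$ of $\Pi$. If $\beta\in\{1,\alpha\}$, then $\Pi_\beta\cong\Pi[4]\times C_2$. If $\beta\neq\alpha$ has Abelian kernel, then $\Pi_\beta=X$. If $\ker\beta$ is $D_4$ or $Q_8$, then $((x,u),v)\mapsto(xv,u,v)$ identifies $(\ker\beta)[4]\times C_4$ with $\Pi_\beta$. All of these are listed by Rows 2, 5 and 6.

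\section{A Non-Linear Part of Dimension $4$}\label{s:four}

Let $V=U\oplus\chi$, where $U$ is the sum of the non-linear blocks. Put $K=\ker\chi$ and $N=N_U$, and let $E=T/T_U$, an elliptic curve. We will use the following consequence of (F4):
\begin{equation}\tag{$**$}\label{sl}
\text{a subgroup of $\SL(2,\CC)\times\SL(2,\CC)$ whose elements all have the eigenvalue $1$ lies in one factor.}
\end{equation}

\subsection{One block}

\begin{prop}
If $U$ is a single block, then $G$ is listed by Row 12.
\end{prop}

\begin{proof}
Suppose that $N\neq1$. The constituents of $U|_N$ have the same degree, and their kernels are conjugate in $G$. Degree $4$ is excluded by Theorem~\ref{lut}, and degree $2$ by \eqref{sl} applied to $N'$. So $U|_N$ is a sum of four linear characters, whose kernels cover $N$ and are permuted transitively. By (F4), the kernels are distinct, and by counting they have index $2$ or $3$.

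For index $2$, no element is $-1$, so three of the characters have trivial product. This triple is unique, contradicting transitivity. For index $3$, four hyperplanes cover $N$, which forces $N=C_3^2$. The image of $G$ in $\GL(2,\mathbb F_3)$ is transitive on the four lines, so it contains $-1$. Then each character occurs together with its inverse, which has the same kernel. This is a contradiction.

Hence $N=1$, and $G=B\rtimes\mu_d$ with $B\subset E$ and $d\geq2$. Suppose that $p\mid d$ and that $B$ has a non-trivial Sylow subgroup $R$ of order prime to $p$. Then $V^R=\chi$ would be $p$-free, which is absurd. So $G$ has prime power order. It is a $2$-group, because the constituents of $U$ have even degree.

If $d=2$, then $G$ is dihedral with a faithful block of dimension $4$, so $G=D_8$. Let $d=4$. We claim that $B\subset E[4]$, and may assume that $2B\neq0$. A character $\lambda$ in $U|_B$ then has four conjugates, among them $\lambda^{-1}$. So $U$ is induced from $\lambda$, and its character is real, hence rational. The Galois group of $\QQ(\lambda)$ acts faithfully on the four conjugates and commutes with $\mu_4$, so it is cyclic. Thus $\lambda^4=1$, as claimed.
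\end{proof}

\subsection{Two blocks}

Let $U=U_1\oplus U_2$, with images $H_1,H_2$. By \eqref{sl}, $G'\not\subset N$, so $\chi\neq1$. Since $G''\subset N$, we may assume by \eqref{sl} that $H_2$ is metabelian, hence supersolvable. The group $\ker(U_2\oplus\chi)$ is Abelian by Lemma~\ref{ker}. Either it is non-scalar on $U_1$, or $H_1$ is supersolvable. So Lemma~\ref{two} applies to both blocks, and $G=P\rtimes S$ with $P$ an Abelian $3$-group and $S$ a $2$-group.

\begin{prop}
If $P\neq1$, then $G$ is listed.
\end{prop}

\begin{proof}
The proper summand $V^P$ is free for $S$. By \eqref{sl} applied to $S'$, it contains $\chi$. Since $\chi$ alone is not free, we may renumber so that $V^P=U_2\oplus\chi$. The elements outside $K$ are then reflections on $U_2$, so $H_2=D_4$ and $\chi=\det U_2$.

The group $P$ is faithful on $U_1$, and $V^S\subset U_1$. By Lemma~\ref{local}(2), $P$ contains no non-trivial central element, since this would be a scalar on $U_1$. So $P=C_3$. It embeds into $T/T_{U_1}$ and is centralized by an element of $S'$ that is $-1$ on $U_2$. Hence it embeds into $E$, and $G$ acts on it by $\chi$. By Lemma~\ref{two}, $H_1$ lies in $S_3\times C_4$, $G(3,8,2)$ or $C_3\rtimes D_e\subset W_6$.

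Let $S$ act freely on a torus of type $U_2\oplus\chi$. The group $B=S\cap\ker U_2$ acts by translations. They are fixed by $r$, since $S\cap K$ is Abelian. For $g\in S\setminus K$, the square $g^2\in B$ lies in the subtorus of type $U_2$, where $r^2=-1$. So $g^4=1$, which excludes $G(3,8,2)$. If $|B|=4$, then $S\setminus K$ contains an involution, and $B$ is a central $C_4$ or a non-central $C_2^2$. In neither case is $B$ inverted by that involution, contradicting Lemma~\ref{dih}.

So $|B|\leq2$. Lifts of $s,t$ to $S$ satisfy $(st)^4=1$ and $s^2,t^2\in B$. If both squares are trivial, then $G\subset D_{12}\times C_2$. If both are non-trivial, then $G=G(12,4,11)$. If $s^2=1\neq t^2$, or vice versa, then $G$ is isomorphic to the subgroup of $W_6\times C_4$ generated by $(\diag(\zeta_3,\zeta_3^2),1)$, $(w,1)$ and $(cw,i)$.
\end{proof}

\begin{prop}
If $P=1$, then $G$ is listed.
\end{prop}

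\begin{proof}
If $K$ is faithful on some $U_j$, then $G\subset H_j\times C_4$ is listed. Otherwise, since non-trivial normal subgroups meet the center, $K$ contains the elements $z_1=(-1,1)$ and $z_2=(1,-1)$ of $H_1\times H_2$. Multiplying by these, we see that every $g\notin K$ is a reflection on $U_1$ or on $U_2$.

\medskip\noindent\emph{Step 1: we may assume that $H_2=D_4$ and $\chi=\det U_2$.}
Suppose that $\chi(g)=i$, and that $g$ is a reflection on $U_1$, say. The elements of $g^2G'$ lie outside $K$ and have determinant $1$ on $U_1$, so they are all reflections on $U_2$. Among the groups of Lemma~\ref{two}(a), only $W_4$ contains a square that is a reflection, namely $\pm c$. But $c\cdot\diag(i,-i)$ is not a reflection. So $\chi$ has order $2$.

Now $g^2\in N$ for all $g\notin K$. As $z_1z_2\notin N$, we may assume that $z_2\notin N$, and then $N\cap\ker U_1=1$. If $g\notin K$ is a reflection on $U_1$, this gives $g^2=1$. So in any case $g^2=1$ on $U_2$, and the last assertion of Lemma~\ref{two} applies.

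\medskip\noindent\emph{Step 2: elements of order $8$.}
We regard $B=\ker U_2$ as a subgroup of $H_1$. It contains $\Phi(H_1)$, because $z_2\in G$. It acts on $T/T_{U_1}$ by translations, and faithfully, because $z_1$ acts freely. For $g\notin K$, the translation $g^2\in B$ lies in the subtorus of type $U_2$ and commutes with $z_2$. So $g^4=1$, and all elements of order $8$ lie in $K$.

The elements of order $8$ generate $M_{16}$, so $H_1\neq M_{16}$. If $H_1=SD_{16}$, we get $G\subset SD_{16}\fib D_c$. If $H_1=W_4$, then $K$ is the preimage of $M_{16}\subset W_4$. The Abelian group $B$ lies between $\Phi(W_4)$ and $M_{16}$, so $B=\Phi(W_4)$, and $G$ is a fibre product of $W_4$ and $D_4$ over $C_2^2$. There is a surjection $W_4\to D_4$ mapping $M_{16}$ onto $\gen r$. Hence $G\cong W_4\times C_2$.

\medskip\noindent\emph{Step 3: $H_1\subset\Pi$.}
The Abelian group $B$ lies in the kernel of a marking of $\Pi$, which we may take to be $\gen{i,c}$. So $G\subset\Pi\fib D_c$ or $G\subset\Pi\fib D_e$. The first group is listed. In the second case we distinguish according to $B$.

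If $B=\gen{i,c}$, then $(i,1)$ is a $G$-fixed translation of order $4$ on $T/T_{U_1}$, and the involution $(-1,s)$ acts freely there. This contradicts Lemma~\ref{dih}.

If $B\subset\gen i$, then $G/Z(G)=C_2^2$ and $B\cap G'=1$. Some character of $G$ is faithful on $B$, so $G\subset D_4\times C_4$.

If $B=\gen{-1,c}$, we may assume after conjugation that $(w,t)\in G$. Moreover, $G$ contains $(1,s)$ or $(i,s)$. So $G$ is $D_e\fib D_e$ or $Y$.

If $B=\gen{ic}$, then $s$ lifts to an involution $y$ commuting with $B$. A lift of $t$ inverts $B$, has square $1$ or $z_1$, and interchanges $y$ with another generator of a four-group. So $G$ is isomorphic to $D_c\fib D_e\subset\Pi\fib D_c$ or to $Q_8\fib D_e$.
\end{proof}

\section{A Non-Linear Block of Dimension $3$}\label{s:three}

Let $V=U\oplus L$ with $U$ non-linear of dimension $3$, and put $K=\ker L$ and $N=N_U$. Then $K/N$ embeds into $T/T_U$. If $N\neq1$, then $U|_N$ is reducible by Theorem~\ref{lut}, so it is a sum of three non-trivial characters by Clifford's theorem. By (F4), $N$ is therefore trivial or the group $V_4$ of diagonal sign matrices of determinant $1$.

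\begin{prop}
The representation $L$ is a sum of linear blocks.
\end{prop}

\begin{proof}
Suppose that $L$ is a non-linear block, with image $H$. Its character field does not contain $\sqrt5$, so $H$ is solvable, and hence so is $G$. Both $2$ and $3$ divide $|G|$.

Let $p\in\{2,3\}$, and suppose that a normal subgroup of order prime to $p$ is non-trivial on $U$. By Lemma~\ref{local}, $L$ is $p$-free for $H$. If $H'\subset\SL(2,\CC)$ has odd order, it is cyclic, hence $C_3$ by Lemma~\ref{two}. Then $L$ is neither $3$-free nor, by Lemma~\ref{local}(2), $2$-free. So $-1\in H'$. This forces $p=3$, and by Lemma~\ref{local}(2), $3$ does not divide $|H|$.

It follows that $U|_K$ is irreducible. So $N=V_4$, and $K/N$ acts on it through $C_3$. The group $G'$ centralizes this quotient $C_3\subset\operatorname{Aut}(V_4)$. However, an element of $G'$ that is $-1$ on $L$ inverts $K/N$. This is a contradiction.

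Hence the Fitting subgroup $F$ of $G$ is trivial on $U$. Thus $K\cap F=1$, so $K=1$ and $G=H$. By Lemma~\ref{ker}, $F$ is Abelian. Being self-centralizing, it is non-scalar, so $G$ has an Abelian subgroup of index $2$. Then $G$ has no irreducible representation of degree $3$.
\end{proof}

Now $G'\subset K$, and $G$ permutes three lines of $U$ transitively. Indeed, if $N\neq1$, we take its eigenlines. If $N=1$, then $G'$ is Abelian, and we take its eigenlines unless it is scalar. In the latter case $G$ is nilpotent, hence monomial. Note that for $N=1$ the permutation group is $C_3$.

Let $\Delta$ be the kernel of the permutation action. It is Abelian and acts on $U$ by three distinct characters $\lambda_1,\lambda_2,\lambda_3$ of the same order $m$. The Galois group over the character field permutes them, with orbits of equal size. So $m$ divides $4$ or $6$, or $m\in\{7,14,9,18\}$ and the $\lambda_j$ are Galois conjugate. Let $\sigma$ be a $3$-element inducing a $3$-cycle, $H$ the image of $G$ on $U$, and $Z_0=\ker U\subset\Delta$.

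\subsection{Permutation group $C_3$}

As $\sigma^3$ is scalar on $U$, rescaling the basis gives $H\subset C_4\wr C_3$ or $H\subset C_6\wr C_3$ if $m$ divides $4$ or $6$. In the other cases, $H$ lies in $G(7,3,2)\times C_2$ or in $G(9,3,4)\times C_2\subset C_6\wr C_3$. So $H$ is listed, and we may assume that $Z_0\neq1$.

Let $R$ be the normal $3$-complement of $G$. If $R$ is non-trivial on $U$, then $V^R\subset L$ is $3$-free. If $R\neq1$ is trivial on $U$, it is central, and Lemma~\ref{local}(2) applies to a prime dividing $|R|$. In both cases (F4) gives $q\geq1$.

\medskip\noindent\textbf{The case $q=0$.}
Here $G$ is a $3$-group and $L=\chi\oplus\chi'$. The group $G'$ contains the scalar $\omega=\zeta_3$ on $U$. The kernels of $\chi$ and $\chi'$ cover $\omega Z_0$, so $\chi$, say, is trivial on $Z_0$. Thus $G=H\times Z_0$ with $Z_0=C_3$. If $g\in H$ and $\chi(g)\neq1$, then all $\omega^jg$ have the eigenvalue $1$ on $U$. So $H$ is generated by elements of order $3$ and determinant $1$, and $H=\Heis(3)$.

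\medskip\noindent\textbf{The case $L=\chi\oplus\one$.}
Suppose that $p\in\{3,7\}$ divides $|G'|$. The $p$-part of $G'$ embeds into an elliptic curve of type $\chi$ and is centralized by $\Delta$. So $\chi(\Delta)$ is a $p$-group, which forces $p=3$ and $Z_0=C_3$. Now $G'$ contains a central element of order $3$, so $\chi$ has order $3$ and $G=K\times Z_0$. Then $G'=K'\subset N$, a contradiction.

Hence $G'=[\Delta,\sigma]$ is $V_4$ or $C_4^2$. If $G'=V_4$ and $3\nmid m$, then $H\subset A_4\times C_4$, and $G$ is listed by Row 14. In the other cases, $G'$ acts non-trivially on some torus of type $L$. For $C_4^2$ this is $T/T_U$, and for $3\mid m$ it is provided by Lemma~\ref{local}(2). The image of $G'$ is a $2$-group that is fixed by $\Delta$ and on which $\sigma$ has no non-zero fixed point. So $\chi(\sigma)$ has order $3$ and $\chi(\Delta)\subset\{\pm1\}$. Thus $G=H\times\gen k$, where $Z_0=\gen k$ has order $2$.

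If $G'=V_4$, then $H$ lies in $A_4\times C_6$ or $(C_2^2\rtimes C_9)\times C_2$, and $G$ is listed by Row 14. If $G'=C_4^2$, consider its elements $g=\diag(1,i,-i)$ and $v=\diag(-1,1,-1)$. The group $\Delta$ acts on $T/(g^2-1)T$ with type $\lambda_1\oplus\chi\oplus\one$. Here $g$ is a translation in the subtorus of type $\lambda_1\oplus\chi$. It commutes with $kv$, which is $-1$ on this subtorus. So $g^2$ acts trivially, contradicting (F1).

\subsection{Permutation group $S_3$}

Here $N=V_4$, and we may take $\sigma\in G'$. Then $V_4=[V_4,\sigma]\subset G''\subset N$, so $G''=V_4$. This group acts trivially on every torus of type $L$. By Lemma~\ref{local}(2), the odd part of $\Delta$ is trivial on $U$. As $[[\Delta,\sigma],\sigma]\subset V_4$, the image of $\Delta$ is the product of $V_4$ and a group of scalars in $\mu_4$. Thus $G/Z(G)=S_4$ and $G'=A_4$. Moreover $U=U_0\otimes\lambda$, where $U_0$ is the standard representation of $S_4$ and $\lambda$ is a character. The order of $\lambda$ is a power of $2$, and by considering the character field we get $\lambda^4=1$.

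The group $G'/N=C_3$ embeds into $T/T_U$. By (F3), $L=\chi\oplus\chi'$ with $\chi=\sgn\cdot\,\eta$ and $\eta^3=1$. Let $S$ be a $2$-Sylow subgroup of $G$, so that $V^S\subset\chi'$.

If $Z(G)$ has a non-trivial $3$-part, then $V^S$ is free for it, and so $\chi'=1$. Otherwise $\eta=1$. The normalizer of $\gen\sigma$ maps onto $G/G'$, and $V^\sigma=\lambda\oplus\sgn\oplus\chi'$ is $2$-free for it. By (F4), one of the following holds: $\chi'=1$; or $\lambda=1$; or $G/G'=C_2^2$ and $G=S_4\times C_2$, which is listed. If $\lambda=1$, the lifts of $4$-cycles have no eigenvalue $1$ on $U\oplus\chi$. They generate $G$, so again $\chi'=1$.

We may therefore assume that $G\subset S_4\times\mu_4\times\mu_3$. By Row 15, it remains to exclude the groups $S_4\times C_6$ and $S_4\times C_4$. Let $v=\diag(1,-1,-1)\in V_4$ be central in $S$, and let $\lambda_1$ be the character of $S$ on the first line.

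Let $G=S_4\times C_6$. Then $U\oplus\one$ is free for $S=D_4\times C_2$, and $v$ acts freely on a quotient torus of type $\lambda_1\oplus\one$. But $\ker\lambda_1\cong D_4$ acts there by translations, and $v$ is a commutator in it. This is a contradiction.

Let $G=S_4\times C_4$, and consider the action of $S$ on $T/(v-1)T$, of type $\lambda_1\oplus\sgn\oplus\one$. Let $a$ be the central element that is $i$ on $U$. Choose $\tau\in S$ inducing a transposition with $\lambda_1(\tau)=1$, and choose $v'\in V_4$ with $\lambda_1(v')=-1$. The commutator of $\tau$ and $v'$ is $v$. Since $v'\in G''$, the point $t_{v'}$ lies in the subtorus of type $\lambda_1$, so $(\tau-1)t_{v'}=0$. On our torus, $1-v'=a(a-1)^2$. By (F5), $v$ is the translation by
\[
(1-v')t_\tau=a(a-1)^2t_\tau=a(a-1)(\tau-1)t_a=0 .
\]
This contradicts (F1), and completes the proof that $G$ is listed in all cases.

\section{Examples}\label{s:ex}

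For each group of Table~\ref{table} we give a faithful free sum of blocks of total dimension $5$. This suffices, since hyperellipticity passes to non-trivial subgroups. By Lemma~\ref{local}(1), we may treat each prime $p$ separately. We choose actions on summands of $V$ such that every element of order $p$ acts freely on at least one of them. Summands that are not mentioned carry a linear action.

\subsection{Construction methods}

\noindent\textbf{(C1) Circles.} The block $\one$ consists of two circles, and so does a quadratic character. A homomorphism $G\to\RR/\ZZ$ gives an action on a circle of $\one$. A homomorphism to a dihedral group gives an action on a circle of a quadratic character. In particular, if $V$ contains $\one$ and the $p$-part of $G/G'$ has rank at most $2$, only the elements of $G'$ need attention.

\medskip\noindent\textbf{(C2) Induction.} An action of a subgroup $G_1$ induces an action of $G$ on a product of $[G:G_1]$ tori, whose type is the induced representation. The conjugates of elements that acted freely still act freely. For example, let $\lambda\neq1$ be a character of $G_1$ of $p$-power order and $f\colon G_1\to\ZZ/p$ a homomorphism. On a torus of type $\QQ(\lambda)$ with a fixed point $e$ of order $p$, put $g(x)=\lambda(g)x+f(g)e$. Then all $g$ with $\lambda(g)=1$ and $f(g)\neq0$ act freely. We allow $G_1=G$.

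\medskip\noindent\textbf{(C3) Cyclic extensions.} Let $K$ be an Abelian normal subgroup such that $G/K$ is cyclic of order $m\geq2$, generated by $g$. Suppose that the character group $\hat K$ is a cyclic $\ZZ[g]$-module killed by $(g-1)\Phi_m(g)$, where $\Phi_m$ is the cyclotomic polynomial. Then $G$ acts on a torus of type $\QQ(\zeta_m)\oplus\QQ$, with $K$ acting freely.

Indeed, $K$ embeds equivariantly into the torus dual to $\ZZ[x]/((x-1)\Phi_m(x))$. The fixed group of $g$ on this torus is a circle, so it contains a point $t_g$ with $mt_g=g^m\in K$. This defines the action. With a second circle of $\one$ for $G/K$, the whole group acts freely.

This applies to $H[m]$ for every $H$ of Lemma~\ref{two} marked with Abelian kernel, if $m=2$, or if $m\in\{4,8\}$ and $|H'|=2$. For $\hat K$ is generated by the two characters of $K$ on $U$. It is killed by $g^2-1$, and by $2(g-1)$ if $|H'|=2$.

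\medskip\noindent\textbf{(C4) Antidiagonal reflections.} The groups $W_4$ and $SD_{16}$ act on tori whose type is their block $U$ of dimension $2$, in such a way that all reflections outside the kernel of the marking act freely.

Let $f$ be the marking, with values in $\ZZ/2$, and put $g(x)=gx+f(g)e$ for a fixed point $e$ of order $2$. It suffices to find a $g$-invariant linear form $\phi$ with $\phi(e)\notin\phi(\Lambda)$. For $W_4$, take $\Lambda=\{x\in\ZZ[i]^2\mid x_1+x_2\in(1+i)\}$ and $e=(1,0)$. An antidiagonal reflection preserves a form $\phi=x_1+ux_2$ with $u\in\mu_4$, and $\phi(\Lambda)\subset(1+i)$. For $SD_{16}$, take $\Lambda=\ZZ[\zeta_8]$ and $e=(1-\zeta_8)^{-1}$. All reflections are conjugate to $\zeta_8\mapsto\zeta_8^3$. The trace $\phi$ to $\QQ(\sqrt{-2})$ satisfies $\phi(\Lambda)=(\sqrt{-2})$ and $\phi(e)=1+\sqrt{-2}$.

\medskip\noindent\textbf{(C5) Extensions of $D_4$.} Let $B$ be a finite $D_4$-module such that $\hat B$ is cyclic and killed by $(1+r^2)(1+s)$ and $(1+r^2)(1+t)$. Then $B\rtimes D_4$ acts, with $B$ acting freely, on a torus whose type is the non-linear block of $D_4$ plus one circle of $\det$. Indeed, the quotient of $\ZZ[D_4]$ by these two elements is a lattice of that type, and $B$ embeds into its dual torus.

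\subsection{The groups of Table~\ref{table}}

We write $\chi_d$ for a faithful character of a factor $C_d$, and $u$ for the projection $H[m]\to\mu_m$. In Rows 1--9, $U$ is the block of dimension $2$ of the underlying group $H$ from Lemma~\ref{two}. In Rows 4 and 5, a factor $C_3$ acts on $U$ by scalars.

\medskip\noindent\textbf{Row 0.} Take one block for each cyclic factor as written, and add $\one$. For each $p$, two cyclic factors of the $p$-Sylow subgroup act on the circles of $\one$. In every case they can be chosen such that the remaining factors have order $p$ and are no more numerous than the blocks of $p$-power order among the chosen two. Apply (C2) to these blocks, with $f$ the projections to the remaining factors.

\medskip\noindent\textbf{Row 1.} Let $V=U\oplus\alpha\oplus\chi_4\oplus\one$, where $\alpha$ is the marking. Use (C3) for $\ker\alpha\subset H$, the second circle of $\one$ for $C_4$, and (C2) on $\chi_4$ with $f=\alpha$.

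\medskip\noindent\textbf{Row 2.} Let $V=U\oplus u\oplus\chi_6\oplus\one$, where $u$ is the marking for $W_4$ and $SD_{16}$. By (C3), $H$ acts freely with type $u\oplus\one$. The involution of $C_6$ acts on a torus of type $U$ as the translation by a point of order $2$ fixed by the $2$-group $H$. For $p=3$, use (C1).

\medskip\noindent\textbf{Row 3.} Let $V=U\oplus\alpha\oplus\chi_6\oplus\one$, and use (C3) for $\ker\alpha$. For $p=2$, the second circle of $\one$ takes care of $\alpha$, and the involution of $C_6$ translates the second circle of $\alpha$. For $p=3$, the second circle of $\one$ takes care of $C_6$.

\medskip\noindent\textbf{Row 4.} Let $V=U\oplus u\oplus\one$. Use (C3) for $p=2$ and (C1) for $p=3$.

\medskip\noindent\textbf{Row 5.} Let $V=U\oplus u\oplus\chi_d\oplus\one$ with $d=4,6,4$, respectively. We have $D_e[4]\cong E_i[2]\rtimes\mu_4$, where $E_i=\CC/\ZZ[i]$. So in the first two groups, $E_i[2]$ acts freely with type $u$. The quotient by it is Abelian of rank $2$, and (C1) applies to this quotient.

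For $M_e[4]\times C_4$, use (C3) for $\ker u$ and the second circle of $\one$ for $C_4$. The remaining involutions are the $(x,-1)\in M_e[4]$ with $x^2=1$. Let $\psi\colon M_{16}\to\mu_4$ have kernel $C_2^2$, so that $\psi^2=\alpha$. Apply (C2) on $\chi_4$ with $f(x,u)=\psi(x)u^{-1}\in\{\pm1\}$.

\medskip\noindent\textbf{Row 6.} Both groups have the form $\Pi_\beta$ of Section~\ref{s:one}. Let $V=U\oplus u\oplus v\oplus\one$ and $k=(1,1,-1)$. The quotient $\Pi_\beta/\gen k=\Pi[4]$ acts freely with type $u\oplus\one$ by (C3). Let $G_1$ be the preimage of an Abelian subgroup $A\neq\ker\alpha$ of index $2$ in $\Pi$. The only $x\in A$ with $x^2=1$ and $\alpha(x)=1$ are $\pm1$, and $\beta(\pm1)=1$. So $k$ is not a square in the Abelian group $G_1$. As $U$ is induced from a character of $G_1$ of order $4$, (C2) makes $k$ act freely with type $U$.

\medskip\noindent\textbf{Rows 7 and 8.} Write the groups of Row 8 as $H\times C_3\times C_d$, where $H$ is one of the four groups in Lemma~\ref{two}(c). For $H=S_3\times C_4$ take $d=4$, for $G(3,8,2)$ take $d\in\{4,6\}$, and for the other two take $d\in\{3,4\}$. Let $\varepsilon$ be the action on $C_3\subset G'$, and let $V=U\oplus\varepsilon\chi_3\oplus\chi'\oplus\one$, where $\chi'=u$ in Row 7 and $\chi'=\chi_d$ in Row 8.

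The quotient $S_3\times C_3$ of $G$ acts on $\CC/\ZZ[\zeta_3]$ with type $\varepsilon\chi_3$, the $3$-cycles being the translations by the fixed points of $\zeta_3$. In Row 7, use (C1) for the other elements of order $3$, and (C3) on $D_4[4]$ for $p=2$. In Row 8, the $p$-part of $G/G'$ has rank at most $2$, or else it has rank $3$ and a factor of order $p$, and $d$ is a power of $p$. It is treated as in Row 0.

\medskip\noindent\textbf{Dihedral groups.} For $n\in\{4,8\}$, the faithful block $U$ of $D_n$ is the sum of two rational representations, induced from the two classes of four-subgroups. By (C2), each of them makes one class of reflections act freely. The rotations act freely on one circle of $\det$. This settles $D_8$ in Row 12, with $V=U\oplus\det$.

\medskip\noindent\textbf{Row 9.} Let $C_2^2=\gen{k_1,k_2}$ with dual basis $\psi_1,\psi_2$, and let $V=U\oplus\det\oplus\psi_1\oplus\psi_2$. The group $D_4$ acts as above. We let $k_1$ translate the second circle of $\det$, and $k_2$ a circle of $\psi_1$.

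\medskip\noindent\textbf{Row 10.} Let $V=U_1\oplus U_2\oplus\det U_2$. We realize $Q_8\fib D_e$ as $\gen{(ic,1),(i,s),(iw,t)}\subset\Pi\fib D_e$. The involutions lying over $r^2\in D_4$ act freely on one circle of $\det$.

The groups $\Pi\fib D_c$, $SD_{16}\fib D_c$ and $\Pi\fib D_e$ have the form $B\rtimes D_4$ with $B=\ker U_2$. The module $\hat B$ is cyclic. For a reflection $g\in D_4$, the element $(1+r^2)(1+g)$ acts on $B$ by $x\mapsto(\det x)^2=1$, or by $x\mapsto x^4=1$ on $\gen{i,c}$. So by (C5), $B$ acts freely on $U_2$ plus the other circle.

The remaining involutions lie over reflections of $D_4$. In $\Pi\fib D_c$, $SD_{16}\fib D_c$ and $Y$, they act on $U_1$ as reflections outside the kernel of the marking. In $Q_8\fib D_e$ they act as $\pm c$, which is antidiagonal in another monomial basis for $\Pi$. So (C4) applies on $U_1$.

In $D_e\fib D_e$, (C4) handles the involutions over $t$ and $tr^2$. Both rational halves of $U_2$ are induced from the character of $B\times\gen{s,r^2}=C_2^4$ with kernel $B\times\gen s$. Apply (C2) on one half with $f(B)=0\neq f(s)$, and on the other with $f(z_1)\neq0$. This handles the involutions over $s$ and $sr^2$, and those in $B$.

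\medskip\noindent\textbf{Row 11.} Let $V=U_1\oplus U_2\oplus\det U_2$, where $U_2$ is the block of the quotient $D_4$, and $U_1$ is the faithful block of the quotient $S_3\times C_2$, resp.\ $G(3,4,2)$. For $p=3$, let $S_3$ act on a circle. For $p=2$ and $D_{12}\times C_2$, let $D_4$ act as above and let $C_2$ translate the second circle. For $G(12,4,11)$, the quotient $D_c[4]$ lies in $D_4\times C_4$, and its involutions lie over $\gen{r^2}$. Use (C5) with $B=C_4$, and the second circle for $r^2$.

\medskip\noindent\textbf{Row 12.} Let $G=B\rtimes\gen g$ with $B=\ZZ[i]/4$. Let $V=U\oplus\chi_4$, where $U$ is the rational representation of degree $4$ induced from the character $x+iy\mapsto i^y$ of $B$, taken twice. The group $B=E_i[4]$ acts freely with type $\chi_4$. The other involutions are the $bg^2$, and the conjugacy class of $bg^2$ contains $(b+2B)g^2$.

For $b\in\{0,i\}$, let $F_b\cong D_4$ be generated by $\ZZ/4\subset B$ and $bg^2$. Each half of $U$ is induced from the character of $F_b\times\gen{2i}$ with kernel $F_b$. Apply (C2) with $f$ non-zero exactly outside $B$, taking $b=0$ on one half and $b=i$ on the other. All $bg^2$ then act freely.

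\medskip\noindent\textbf{Row 13.} Let $V=U\oplus\theta\oplus\one$, where $U$ is the natural block of dimension $3$ and $\theta$ is the character of order $3$ whose kernel is the diagonal subgroup. Apply (C3) with $m=3$.

\medskip\noindent\textbf{Row 14.} For $A_4\times C_4\times C_d$, let $V=U\oplus\chi_d\oplus\one$, where $U$ is the standard representation of $A_4$ twisted by $\chi_4$. It is induced from a character of $V_4\times C_4\times C_d$ of order $4$ that is trivial on one involution of $V_4$. So (C2) makes $V_4$ act freely, and (C1) does the rest.

For $(C_2^2\rtimes C_9)\times C_2\times C_2$, let $U$ be a faithful block of $(C_2^2\rtimes C_9)\times C_2$. Using the last factor, $G$ maps onto $E[2]\rtimes\mu_6$, where $E=\CC/\ZZ[\zeta_3]$. This gives a block $\chi$ on which $G'$ acts freely. Take $V=U\oplus\chi\oplus\one$ and use (C1).

For $\Heis(3)\times C_3$, let $V=U\oplus\theta\oplus\chi_3$ with $\theta$ as in Row 13. Since $\Heis(3)\cong E[3]\rtimes\mu_3$, the diagonal subgroup acts freely with type $\theta$. The other elements of $\Heis(3)$ act freely with type $\chi_3$, by (C2) with $f=\theta$. Now let
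\[
\Lambda=\{x\in\ZZ[\zeta_3]^3\mid x_1+x_2+x_3\in(\sqrt{-3})\},
\]
and let $C_3$ act on $\CC^3/\Lambda$ by translation by the fixed point $e=(1,0,0)$. A non-diagonal $g\in\Heis(3)$ preserves a linear form with coefficients in $\mu_3$. As in (C4), $x\mapsto gx\pm e$ has no fixed point. This covers all remaining elements.

\medskip\noindent\textbf{Row 15.} Let $V=U\oplus\sgn\cdot\,\eta\oplus\one$, where $\eta=\chi_3$ if there is a factor $C_3$, and $\eta=1$ otherwise. The prime $3$ is treated as in Row 8.

For $S_4\times C_3$, let the $2$-Sylow subgroup $D_4$ act faithfully on a circle. For $S_4[4]\times C_3$, let the $2$-Sylow subgroup $D_e[4]\cong E_i[2]\rtimes\mu_4$ act on $E_i$. The induced actions have as types half of a faithful block $U$ of $S_4$, resp.\ a faithful block $U$ of $S_4[4]$. In both cases $V_4$ acts freely, and (C1) does the rest.

For $S_4\times C_2$, we use the following maps of $T_3=\RR^3/\ZZ^3$, which come from the space group $Ia\bar3d$:
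\[
\sigma(x,y,z)=(z,x,y),\quad v(x,y,z)=(x+\tfrac12,-y+\tfrac12,-z),\quad\tau(x,y,z)=(y+\tfrac14,x+\tfrac14,z+\tfrac14),
\]
and $\iota=-1$. The group $\gen{\sigma,v}\cong A_4$ is normalized by $\gen{\tau,\iota}\cong D_4$, and its involutions act freely. The translation $\tau^2$ is central in $\tilde G=A_4\rtimes D_4$, and $\tilde G/\gen{\tau^2}=S_4\times C_2$. By (C3), $\tilde G/A_4$ acts on a torus $T_2$, whose type is one circle each of $\sgn$ and $\one$, such that $\gen{\tau^2,\iota}$ acts freely. So $S_4\times C_2$ acts on $(T_3\times T_2)/\gen{\tau^2}$. The involution $v$ acts freely there, because $v$ is free on $T_3$ and $v\tau^2$ is free on $T_2$. Finally, the odd permutations translate the second circle of $\one$, and $\iota$ translates the second circle of $\sgn$.

\medskip
This completes the proof of Main Theorem~\ref{main}.

\section{The Canonical Divisor of a Hyperelliptic Manifold}\label{s:can}

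\begin{proof}[Proof of Main Theorem~\ref{main2}]
As observed in \cite{Dem}, the order of the canonical divisor of $T/G$ is the order of the character $\det\rho$, where $\rho$ is the complex representation. Let $p^a$ be the largest power of the prime $p$ with $\varphi(p^a)\leq2n-2$. We must show that the $p$-part of $\tau(n)$ is $p^a$ for odd $p$, and $2^{a-1}$ for $p=2$.

Let $g\in G$ be a $p$-element. As $\rho(g)$ has the eigenvalue $1$, all its eigenvalues have order dividing $p^a$. For $p=2$ we have $a\geq3$, since $n\geq3$. The number of eigenvalues of order $2^a$ is a multiple of $2^{a-2}$, hence even. So the order of $\det\rho(g)$ divides $2^{a-1}$.

Conversely, if $a\geq1$, let $C_{p^a}$ act on the product of a torus with complex multiplication by $\QQ(\zeta_{p^a})$ and a torus of dimension $n-\varphi(p^a)/2\geq1$, on the latter by translations. Replacing one eigenvalue $\zeta$ of the CM-type by $\bar\zeta$ multiplies the determinant by $\zeta^{-2}$. So for one of the two CM-types, the order of the determinant is at least that of $\zeta^2$.
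\end{proof}

\section{Final Remarks}

Main Theorem~\ref{main} determines the groups, but not the manifolds. Our reductions stop as soon as a group is seen to be listed, so they do not enumerate all complex representations or deformation families. We also do not claim that no entry of Table~\ref{table} embeds into another.

Lemma~\ref{local} and the constructions (C1)--(C5) are available in every dimension. The classification in dimension $6$ and higher remains open, as does the problem, posed in \cite{Dem}, of finding the least dimension in which a given Abelian group is hyperelliptic.

\end{document}
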